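# Smooth images of Poisson cut-outs in the visual 3-sphere and in sub-Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be a Poisson cut-out set in the visual sphere $\mathbf S^3$. Dufloux and Suomala computed the dimension of all its radial projections along chains. On a single event of probability one, we compute the Hausdorff dimension of $f(E)$ for every smooth map $f$. We also decide exactly when $f(E)$ has interior points and when the image of the natural measure is absolutely continuous. No rank or transversality assumption is made. The result holds in every Carnot group as well, and the target may carry any equiregular Carnot–Carathéodory metric.

When the horizontal differential of $f$ is onto, its continuity suffices for the statements on dimension and interior. For absolute continuity, Hölder continuity suffices and continuity does not.

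## 1. Introduction

The subject of this paper is the image of a random cut-out set under a map that may be chosen after the set is known. The motivating space is $\mathbf S^3$ with the visual metric it carries as the boundary of the complex hyperbolic plane. This metric is comparable to a Carnot–Carathéodory metric of the standard contact distribution $H$.

Let $E\subset\mathbf S^3$ be a Poisson cut-out set of expected dimension $\beta\in(0,4)$, with natural measure $\mu$. Dufloux and Suomala [DS] studied the three-parameter family of projections $\pi_x$ along the chains through a point $x$. They proved that, almost surely on $\{\mu\ne0\}$, every $\pi_x(E)$ and every $\pi_x\mu$ has dimension $\min\{2,\beta\}$. For $\beta>2$ they also obtained interior points and absolute continuity. We replace this family by the class of all smooth maps. In $\mathbf S^3$ our main result reads as follows.

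**Theorem A.** *Almost surely, the following holds for every open set $U$ meeting $E$ and every smooth $f:U\to\mathbb R^k$. Let $k_1(p)$ and $k_2(p)$ be the ranks of $df_p$ on $H_p$ and on $T_p\mathbf S^3$.*

1. $\displaystyle \dim_{\rm H}f(E\cap U)=\max_{p\in E\cap U}\min\Big\{\beta,\ \frac{\beta+k_1(p)}2,\ k_2(p)\Big\}.$
2. *Let $\Omega=\{p: k_2(p)=k,\ \beta>2k-k_1(p)\}$. If $\Omega$ meets $E$, then $f(E\cap U)$ has non-empty interior. Otherwise it is Lebesgue null.*
3. *The image of $\mu|_\Omega$ is absolutely continuous, and that of $\mu|_{U\setminus\Omega}$ is singular.*

Here are three special cases.

| Map | $(k_1,k_2)$ | Dimension of the image | Interior points |
|---|---|---|---|
| Projection along chains, or any smooth foliation by curves transverse to $H$ | $(2,2)$ | $\min\{\beta,2\}$ | iff $\beta>2$ |
| Projection along $\mathbb R$-circles, or any smooth Legendrian foliation | $(1,2)$ | $\min\{\beta,\frac{\beta+1}2,2\}$ | iff $\beta>3$ |
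| A Euclidean chart | $(2,3)$ | $\min\{\beta,1+\frac\beta2\}$ | never |

The first row contains the main theorem of [DS]. The last gives their formula for the Euclidean dimension, now almost surely on $\{E\neq\varnothing\}$. The general statement, Theorem 4.3, allows any step and sub-Riemannian targets. Its upper bounds hold for every set of zero $\beta$-dimensional Hausdorff measure, so one realization of $E$ is extremal for all smooth maps at once.

Maps like those in the first row need much less regularity.

**Theorem B.** *Almost surely, the following holds for every open $U$ meeting $E$ and every $f:U\to\mathbb R^k$ that is continuously differentiable along $H$, with $df|_H$ onto everywhere.*

1. *The set $f(E\cap U)$ and the measure $f_*\mu$ have dimension $\min\{k,\beta\}$. The set has interior points if and only if $\beta>k$.*
2. *If $\beta>k$ and $df|_H$ is Hölder continuous, then $f_*\mu$ is absolutely continuous.*

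*Statement 2 fails if $df|_H$ is merely continuous. When $\beta\geq k$, an arbitrarily small Lipschitz perturbation of a smooth map can lower the dimension of $f_*\mu$.*

The general versions are Theorems 5.1 and 5.2. We do not determine the least smoothness under which Theorem A holds for degenerate maps.

In Euclidean space, the closest earlier results are those of Shmerkin and Suomala [SS]. They treat all orthogonal projections of cut-outs, and all polynomial functions in the plane, conditionally on $\mu\neq0$. For planar fractal percolation, Rams and Simon [RS] find intervals in the images under smooth functions with positive partial derivatives, and Peres and Rams [PR] prove absolute continuity of the linear projections. The dimension of all non-singular $C^1$ images is known for self-similar sets with dense rotations and for their random subsets [HS, FJ]. Deterministic upper bounds for two particular kinds of maps on Carnot groups are in [BTW, BDFMT].

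Our proof of absolute continuity for smooth maps uses the concentration argument of [SS], with the entropy bound of [KT] controlling the family of fibres. The upper bounds use Yomdin's approach to Sard's theorem [YC]. For rough maps, interior points come from a random analogue of the blenders of [BD] and the recurrent compact sets of [MY]. The counterexamples perturb a map inside the gaps of the set, an idea familiar from [M].

Sections 2 and 3 contain the probabilistic tools, including the fact that $E=\operatorname{spt}\mu$ almost surely. Section 4 treats smooth maps, with one technical lemma deferred to its end. Section 5 treats maps of low regularity.

We write $B(x,r)$ and $B^\circ(x,r)$ for closed and open balls, $\mathrm H^t$ for Hausdorff measure, $|Y|$ for Lebesgue measure, and $\sigma(u)$ for $\int u\,d\sigma$. We put $\dim\nu=\inf\{\dim_{\rm H}A:\nu(A)>0\}$. The symbols $\lesssim$ and $\asymp$ hide constants, which may be random in almost sure statements. "Smooth" means $C^\infty$.

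## 2. Poisson cut-out sets and their dimension

Let $M$ be a connected $n$-manifold and $H\subset TM$ a smooth subbundle. Put $H^1=H$ and $H^{i+1}=H^i+[H,H^i]$. We assume that $H$ is *equiregular*: each $H^i$ is a subbundle, and $H^s=TM$ for some $s$. A local frame $X_1,\dots,X_n$ is *adapted*, with degrees $a_1\le\dots\le a_n$, if each $H^i$ is spanned by the $X_l$ with $a_l\le i$. Put $a(I)=\sum_{i\in I}a_i$ and $Q=\sum_i a_i$.

Let $d$ be a boundedly compact metric, locally bi-Lipschitz equivalent to a Carnot–Carathéodory metric of $H$. Let $\mathcal H$ be a smooth positive measure such that, for some $\alpha_0>0$,
$$|\mathcal H(B(x,r))-r^Q|\le Cr^{Q+\alpha_0}\qquad(x\in M,\ r>0).\tag{2.1}$$
Every Carnot group with a homogeneous metric and normalized Haar measure is an example, including $\mathbb R^n$ and the Heisenberg group $\mathbb H$. So is $\mathbf S^3\subset\mathbb C^2$, where $d(x,y)^2=|1-\langle x,y\rangle|/2$. Indeed, $\langle x,\cdot\rangle$ is uniformly distributed in the unit disc, so a ball has the measure of a planar lens, namely $cr^4(1+O(r^2))$.

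Fix $0<\gamma<Q$ and put $\beta=Q-\gamma$. Let $\Lambda=\mathcal H\otimes r^{-Q-1}dr$ on $M\times(0,1]$, and let $\omega$ be a Poisson process of intensity $\gamma\Lambda$. The cut-out set is
$$E=M\setminus\bigcup_{(z,r)\in\omega}B^\circ(z,r).$$
Define $E_j$ in the same way using only the radii $r>2^{-j}$, and let $\mathcal F_j$ be generated by these balls. The functions $W_j(x)=\mathbf 1_{E_j}(x)/\mathbb P(x\in E_j)$ form a martingale. Hence $W_j\mathcal H$ almost surely converges vaguely to a measure $\mu$ carried by $E$ [K].

For $0<\delta\le R\le1$ and $|t|\le C_0\delta$, with constants depending on $C_0$, we have
$$\Lambda\{(z,r):r>\delta,\ |d(x,z)-r|\le|t|\}\lesssim|t|/\delta,\tag{2.2}$$
$$\Lambda\{(z,r):\delta<r\le R,\ d(x,z)<r+t\}=\log(R/\delta)+O(1).\tag{2.3}$$
For (2.2), integrate first in $r$, obtaining $O(|t|\max\{\delta,d(x,z)\}^{-Q-1})$, and then in $z$. For $t=0$, (2.3) follows from (2.1), and (2.2) gives the general case.

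Call a point $x$ *$(\delta,R)$-exposed* if $d(x,z)\ge r-\delta$ for all $(z,r)\in\omega$ with $\delta<r\le R$. This holds whenever $B(x,\delta)$ meets $E$. Call a ball $B(x,t)$ *$(\delta,R)$-clear* if $d(x,z)>r+t$ for all such $(z,r)$. For $t\le C_0\delta$, both events have probability $\asymp(\delta/R)^\gamma$.

The next lemma is a moment bound in the style of Kac's formula.

**Lemma 2.1.** *Let $\sigma$ be a finite measure, and let $Z$ be $(R/\delta)^\gamma$ times the $\sigma$-measure of the set of $(\delta,R)$-exposed points. Put*
$$g(x,y)=\max\Big\{1,\frac R{\max\{\delta,d(x,y)\}}\Big\}^\gamma,\qquad G=\sup_x\int g(x,y)\,d\sigma(y).$$
*Then $\mathbb EZ^q\le q!\,C^q\sigma(M)G^{q-1}\le q!\,(CG)^q$ for all integers $q\geq1$.*

*Proof.* Given $x_1,\dots,x_q$, let $\rho_1=R$, and for $i\geq2$ let $\rho_i$ be the point of $[\delta,R]$ nearest to $\min_{l<i}d(x_i,x_l)$. The sets
$$\{(z,r):\delta<r\le\rho_i/2,\ d(x_i,z)<r-\delta\}$$
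are disjoint, since a ball from the $i$-th set contains $x_i$ and is too small to contain an earlier point. By (2.3), all the $x_i$ are exposed with probability at most $\prod_iC(\delta/\rho_i)^\gamma$. For $i\ge2$ we have $(R/\rho_i)^\gamma\le\sum_{l<i}g(x_l,x_i)$. Now integrate in the order $x_q,\dots,x_1$. ∎

For a bounded open set $A$, let $G(A)=\sup_x\int_A\max\{1,d(x,y)^{-\gamma}\}\,d\mathcal H(y)$. Lemma 2.1 and Fatou's lemma give
$$\mathbb P(\mu(A)>tG(A))\le2e^{-ct}.\tag{2.4}$$
A ball of radius $r\leq1$ has $G\lesssim r^\beta$. A union bound over nets therefore shows that almost surely, for every $\eta>0$ and locally uniformly in $x$,
$$\mu(B(x,r))\lesssim r^{\beta-\eta}\qquad(0<r\le1).\tag{2.5}$$

The next fact settles the critical cases. For its analogue in random recursive constructions, see [MW].

**Proposition 2.2.** *Almost surely, $\mathrm H^\beta(E)=0$.*

*Proof.* Fix a compact set $K$ and a small $\lambda>0$. Let $\mathcal N_j\subset K$ be $\lambda^j/2$-dense, with $O(\lambda^{-jQ})$ points. There is $p\in(0,\lambda^\gamma]$ such that every $B(x,\lambda^j)$ is $(\lambda^{j+1},\lambda^j)$-clear with probability at least $p$. Using independent coins, *mark* $x\in\mathcal N_j$ with probability exactly $p$, and only when this ball is clear.

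Let $m=\lceil\lambda^{\gamma/2}/p\rceil$, so that $mp\asymp\lambda^{\gamma/2}$. For $x\in\mathcal N_m$ and $0\le j<m$, fix a nearest point $x_j\in\mathcal N_j$. Then $E\cap K$ is covered by two families of balls:

- the balls $B(x,\lambda^j)$, where $j<m$ and $x\in\mathcal N_j$ is marked and $(\lambda^j,1)$-exposed;
- the balls $B(x,\lambda^m)$, where $x\in\mathcal N_m$ is $(\lambda^m,1)$-exposed and no $x_j$ is marked.

For the first family, the expected sum of the $\beta$-th powers of the radii is $O(mp)$.

For $x\in\mathcal N_m$, let $F_j$ be the event that $d(x,z)\ge r-\lambda^m$ for all balls with $\lambda^{j+1}<r\le\lambda^j$. Then $\mathbb P(F_j)\lesssim\lambda^\gamma$ and $\prod_{j<m}\mathbb P(F_j)\lesssim\lambda^{m\gamma}$. Moreover, $F_j$ holds if $x_j$ is marked. By independence of the scales, $x$ contributes to the second family with probability
$$\prod_{j<m}(\mathbb P(F_j)-p)\lesssim\lambda^{m\gamma}\exp(-cmp\lambda^{-\gamma}).$$
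The expected $\beta$-dimensional Hausdorff content of $E\cap K$ is thus $\lesssim\lambda^{\gamma/2}+\exp(-c\lambda^{-\gamma/2})$. Let $\lambda\to0$. ∎

The following lemma turns positive probability into probability one.

**Lemma 2.3.** *Let $K$ be compact, $\tau_j\to0$ and $c>0$. For $x\in K$ and large $j$, let $A(x,j)$ be an event of probability at least $c$ that depends only on balls of radius at most $\tau_j$. Almost surely on $\{E\cap K\ne\varnothing\}$, there are infinitely many $j$ with the following property: for some $x\in K$, the ball $B(x,\tau_j)$ is $(\tau_j,1)$-clear and $A(x,j)$ holds.*

*Proof.* Write $\tau=\tau_j$ and fix a finite $\tau$-dense subset of $K$. Let $T_j$ be the event that $B(x,\tau)$ is $(\tau,1)$-clear for one of its points $x$. Let $T_j'$ be the event that some such $x$ also satisfies $A(x,j)$.

Let $F$ be an event determined by the numbers of Poisson points in finitely many sets $D\times(\rho,\rho']$, with $D$ bounded and $\rho>0$. For large $j$, independence gives $\mathbb P(F\cap T_j')\ge c\,\mathbb P(F\cap T_j)$.

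To bound the right side, shrink the balls. The process
$$\omega'=\{(z,r-3\tau):(z,r)\in\omega,\ r>4\tau\}$$
is Poisson with radial density $\gamma(r+3\tau)^{-Q-1}$ on $(\tau,1-3\tau]$. Add an independent Poisson process $\omega''$ so that $\tilde\omega=\omega'\cup\omega''$ has the law of the part of $\omega$ with $r>\tau$. For any $x$, the expected number of $(z,r)\in\omega''$ with $d(x,z)\le r+\tau$ is
$$\lesssim\tau+\int_\tau^1\tau r^{-2}dr\lesssim1.$$
If $E\cap K\ne\varnothing$, take a net point $x$ within $\tau$ of $E$. The ball $B(x,\tau)$ is clear for $\omega'$. Conditionally on $\omega$, it remains clear for $\tilde\omega$ with probability at least some $c'>0$.

The counts defining $F$ agree for $\omega$ and $\tilde\omega$ with probability tending to one. Hence
$$\mathbb P(F\cap\limsup T_j')\ge cc'\,\mathbb P(F\cap\{E\cap K\ne\varnothing\}).$$
The events $F$ form a generating algebra, so this inequality holds for every event. Apply it to the complement of $\limsup T_j'$. ∎

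## 3. Spatially independent martingales and smooth fibres

A fibre of a smooth map can lie in the boundary of a removed ball, so integrals of $W_j$ need not depend continuously on the fibre. We therefore compare $\mu$ with two other measures. Let $h(t)=\min\{1,\max\{0,t\}\}$ and
$$\chi^-_{z,r}(x)=h\Big(\frac{d(x,z)-r}{r^2}\Big),\qquad\chi^+_{z,r}(x)=h\Big(\frac{d(x,z)-r}{r^2}+1\Big).$$
Let $W_j^\pm(x)$ be the product of the $\chi^\pm_{z,r}(x)$ over $(z,r)\in\omega$ with $r>2^{-j}$, divided by its expectation
$$m_j^\pm(x)=\exp\Big(-\gamma\int_{r>2^{-j}}(1-\chi^\pm_{z,r}(x))\,d\Lambda\Big).$$
By (2.1), $m_j^\pm\asymp2^{-\gamma j}$. Thus $W_j^-\lesssim W_j\lesssim W_j^+\lesssim2^{\gamma j}$, and the vague limits $\mu^\pm$ of $W_j^\pm\mathcal H$ satisfy
$$\mu^-\lesssim\mu\lesssim\mu^+.\tag{3.1}$$

**Proposition 3.1.** *Almost surely, $E=\operatorname{spt}\mu=\operatorname{spt}\mu^-$. Each non-empty open set meets $E$ with positive probability.*

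*Proof.* Let $B=B(x,2^{-j})$. Write $W_i^-=W_j^-W^-_{j,i}$, where the second factor is formed from the radii in $(2^{-i},2^{-j}]$. The martingale $\int_BW^-_{j,i}\,d\mathcal H$ has mean $\mathcal H(B)$. By Lemma 2.1 and $\gamma<Q$, its second moments are $\lesssim\mathcal H(B)^2$. So the event $A(x,j)$ that its limit is positive has probability at least some $c>0$.

If $B$ is $(2^{-j},1)$-clear, then $W_j^-$ is continuous and positive on $B$. Together with $A(x,j)$, this gives $\mu^-(B)>0$, which proves the second claim.

By Lemma 2.3, for a fixed compact $K$, almost surely $E\cap K\ne\varnothing$ implies $\operatorname{spt}\mu^-\cap K\ne\varnothing$. Use the closed balls of a countable basis, and (3.1). ∎

The next estimate is the basic concentration step of [SS].

**Lemma 3.2.** *Let $\sigma$ be a finite measure with $\sigma(B(x,r))\le Ar^\kappa$ for all $x$ and $r\leq1$. Then*
$$\mathbb P\Big(|\sigma(W_{j+1})-\sigma(W_j)|>t\big(2^{-j(\kappa-\gamma)}\sigma(W_j)\big)^{1/2}\ \Big|\ \mathcal F_j\Big)\le Ce^{-ct^2},$$
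*where $c$ depends on $A$. The same holds for $W_j^\pm$.*

*Proof.* We have $W_{j+1}=W_jU_j$, where $U_j(x)$ is bounded, has mean one and is independent of $\mathcal F_j$. It depends only on balls centred in $B(x,2^{1-j})$.

Partition $M$ into cells $D$ subordinate to a maximal $2^{-j}$-separated set. The cells fall into boundedly many classes, within each of which the variables $\xi_D=\int_DW_j(U_j-1)\,d\sigma$ are conditionally independent and centred. Also,
$$|\xi_D|\lesssim\int_DW_j\,d\sigma\lesssim2^{-j(\kappa-\gamma)}.$$
The squares of the middle terms therefore sum to $O(2^{-j(\kappa-\gamma)}\sigma(W_j))$. Apply Hoeffding's inequality in each class. ∎

We use the Kolmogorov–Tikhomirov bound [KT]. A bounded subset of $C^m([0,1]^l,\mathbb R^{l'})$ has an $\varepsilon$-dense subset, for the supremum norm, of cardinality at most
$$\exp(C\varepsilon^{-l/m}).\tag{3.2}$$
We also use that $|x-y|\lesssim d(x,y)\lesssim|x-y|^{1/s}$ in charts; see (4.1).

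**Proposition 3.3.** *Fix a closed coordinate cube $K$, $1\leq l<n$ and $\kappa>\gamma$. Let $\mathcal S$ be the set of measures $\sigma=\Gamma_*(u\,dv)$ such that*

- *$\Gamma:[0,1]^l\to K$ and $u:[0,1]^l\to[0,\infty)$ have $C^m$ norms at most $A$;*
- *$\sigma(B(x,r))\le Ar^\kappa$ for all $x$ and $r\le1$.*

*If $m$ is large enough, independently of $A$, then almost surely $\sigma(W_j^\pm)$ converges uniformly in $\sigma\in\mathcal S$.*

*Proof.* Almost surely, for large $j$, at most $2^{(Q+1)j}$ balls with $r>2^{-j}$ are centred within distance $2$ of $K$. Each of their factors $\chi^\pm$ is $4^j$-Lipschitz, and $\log m_j^\pm$ is $O(4^j)$-Lipschitz. So $W_j^\pm$ is eventually $2^{Lj}$-Lipschitz on $K$, with $L=2Q+3$.

Choose a $2^{-s(L+2)j}$-dense set among the admissible pairs $(\Gamma,u)$. For large $j$, replacing a pair by a nearest net point changes $\sigma(W_j^\pm)$ and $\sigma(W_{j+1}^\pm)$ by at most $2^{-j}$.

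Let $\theta=(\kappa-\gamma)/4$. By (3.2), for large $m$ the net has at most $\exp(C2^{\theta j})$ elements. Lemma 3.2 with $t=2^{\theta j}$ and the Borel–Cantelli lemma give, for all large $j$ and all $\sigma\in\mathcal S$,
$$|\sigma(W^\pm_{j+1})-\sigma(W^\pm_j)|\le2^{-\theta j}\big(\sigma(W^\pm_j)+2^{-j}\big)^{1/2}+2^{1-j}.$$
The right side is at most $\varepsilon_j(1+\sigma(W_j^\pm))$ with $\sum\varepsilon_j<\infty$. This gives first a uniform bound and then uniform convergence. ∎

## 4. Smooth images of Poisson cut-outs

### 4.1. Exponential coordinates

For an adapted frame, put $\Phi_p(u)=\exp(\sum u_iX_i)(p)$ and $\Delta_ru=(r^{a_i}u_i)_i$. The ball–box theorem [NSW, J] states that, locally uniformly in $p$, the map $\Phi_p$ is a diffeomorphism near $0$ and
$$d(p,\Phi_p(u))\asymp\max_i|u_i|^{1/a_i}.\tag{4.1}$$

**Lemma 4.1.** *Give the tangent spaces of $M$ the bases $Z_i=r^{a_i}X_i$. For small $r$ and $u\in[-1,1]^n$, the differentials of $\Phi_p(\Delta_ru)$ in $p$ and in $u$ both have matrices $\mathrm{Id}+O(|u|)$, locally uniformly in $p$.*

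*Proof.* Since $[H^i,H^l]\subset H^{i+l}$, the brackets $[Z_i,Z_l]$ have bounded coefficients in the frame $(Z_i)$. Differentiate the curve $t\mapsto\exp(t\sum u_iZ_i)(p)$ along a variation $(\dot p,\dot u)$. The coordinates $\xi(t)$ of the variation field satisfy $\xi'=\dot u+O(|u||\xi|)$. Apply Gronwall's lemma. ∎

**Lemma 4.2.** *Let $F$ be a smooth $\mathbb R^l$-valued map near $p$. Let $I$ be a set of $l$ indices such that the vectors $X_iF(p)$, $i\in I$, are independent. Then $p$ has a neighbourhood $V$ with the following properties.*

*(a) For $x\in M$, $r\le1$ and Borel sets $Y$,*
$$\mathcal H(V\cap B(x,r)\cap F^{-1}Y)\lesssim r^{Q-a(I)}|Y|.$$

*(b) Suppose $a_i=1$ for all $i\in I$. For $x\in V$, small $r$ and $\delta\le r$,*
$$F(B(x,r))\supset B(F(x),cr),\qquad\mathcal H\big(B(x,r)\cap F^{-1}B(F(x),\delta)\big)\gtrsim r^{Q-l}\delta^l.$$

*The same $V$ and constants work for all maps sufficiently $C^2$-close to $F$.*

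*Proof.* Let $T_t=\exp(\sum_{i\in I}t_iX_i)$ and $D_r=\prod_{i\in I}[-r^{a_i},r^{a_i}]$. For $z$ near $p$ and $t$ near $0$, the maps $t\mapsto F(T_tz)$ are uniformly bi-Lipschitz diffeomorphisms. The maps $T_t$ distort $\mathcal H$ boundedly and, for $t\in D_r$, move points by $O(r)$.

In (a) we may assume that $r$ is small. If $A$ is the set in question, then
$$r^{a(I)}\mathcal H(A)\lesssim\int_{D_r}\mathcal H(T_t^{-1}A)\,dt=\int|\{t\in D_r:T_tz\in A\}|\,d\mathcal H(z)\lesssim r^Q|Y|,$$
because only points $z\in B(x,Cr)$ contribute.

The inclusion in (b) follows from the inverse function theorem. Let $A'$ be the set in the second claim, and take $c_1\ll c_2\ll1$. For $z\in B(x,c_1r)$, the image of $D_{c_2r}$ under $t\mapsto F(T_tz)$ contains $B(F(x),c_1r)$. Hence $|\{t\in D_{c_2r}:T_tz\in A'\}|\gtrsim\delta^l$. Integration in $z$ gives $r^Q\delta^l\lesssim r^l\mathcal H(A')$. ∎

Let $0\le\phi\le1$ be continuous with compact support in $V$. The coarea formula gives $\phi\mathcal H=\int\sigma_y\,dy$, where the *slices* $\sigma_y$ are carried by $F^{-1}(y)$ and depend weakly continuously on $y$. Shrinking $Y$ to a point in (a) yields
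$$\sigma_y(B(x,r))\lesssim r^{Q-a(I)}.\tag{4.2}$$

### 4.2. Statement of the main result

Let $N$ be any equiregular $k$-manifold with a Carnot–Carathéodory metric. Let $Y_1,\dots,Y_k$ be an adapted frame with degrees $b_j$, and put $b(J)=\sum_{j\in J}b_j$. Euclidean space is the case $b_j\equiv1$.

Let $f$ be a smooth map into $N$, and write $df_p$ as a matrix in the two frames. A pair of index sets $(I,J)$ of equal size is *active* at $p$ if the minor with columns $I$ and rows $J$ is non-zero. The empty pair counts as active. Define
$$e_f(p,\theta)=\max_{(I,J)\text{ active}}\big(\theta b(J)-a(I)\big),\qquad D_f(p)=\inf_{\theta>0}\frac{\beta+e_f(p,\theta)}\theta,$$
$$w_f(p)=\min\{a(I):(I,J)\text{ active},\ |J|=k\},\qquad\min\varnothing=\infty.$$
As $r\to0$, the largest minor of $df_p$ in the frames $r^{a_i}X_i$ and $r^{\theta b_j}Y_j$ has order $r^{-e_f(p,\theta)}$. Changes of adapted frames are bounded after this rescaling, so the definitions do not depend on the frames. The functions $D_f$ and $w_f$ take finitely many values, and $w_f$ does not depend on the distribution on $N$.

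**Theorem 4.3.** *Almost surely, the following holds for every open $U\subset M$ meeting $E$, every $N$ and every smooth $f:U\to N$.*

1. $\dim_{\rm H}f(E\cap U)=\max_{E\cap U}D_f$, *and $\dim f_*\mu$ is the $\mu$-essential infimum of $D_f$ on $U$.*
2. *If $w_f(p)<\beta$ for some $p\in E\cap U$, then $f(E\cap U)$ has non-empty interior. Otherwise it is Lebesgue null.*
3. *The image of $\mu|_{\{w_f<\beta\}}$ is absolutely continuous, and the image of $\mu|_{\{w_f\ge\beta\}}$ is singular. The image of the restriction of $\mu$ to a compact subset of $\{w_f<\beta\}$ has bounded density.*

### 4.3. Projections in $\mathbf S^3$ and in the Heisenberg group

Let $N=\mathbb R^k$, and let $k_i$ be the rank of $df_p|_{H^i}$, with $k_i=k_s$ for $i\ge s$. Choose independent columns greedily in order of degree. This shows that $e_f(p,\theta)=k_1+\dots+k_{\theta-1}$ for positive integers $\theta$, and that $e_f$ is affine between consecutive integers. Therefore
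$$D_f(p)=\min\Big\{\beta,\ \frac{\beta+k_1}2,\ \dots,\ \frac{\beta+k_1+\dots+k_{s-1}}s,\ k_s\Big\}.$$
Also $w_f(p)=sk-k_1-\dots-k_{s-1}$ when $k_s=k$. Taking $s=2$ gives Theorem A.

In Heisenberg coordinates with $x$ at infinity, $\pi_x$ is the quotient by the centre. So $k_1=k_2=2$ on $\mathbf S^3\setminus\{x\}$.

For a non-Euclidean target, take $M=N=\mathbb H$, with frame $X=\partial_x-y\partial_t$, $Y=\partial_y+x\partial_t$, $T=\partial_t$. Up to a rotation, the group projection onto a vertical plane is $f(x,y,t)=(0,y,t+xy)$. Here $df(X)=0$, $df(Y)=Y+2xT$ and $df(T)=T$. For $x\ne0$ this gives $e_f=\max\{0,2\theta-1,3\theta-3\}$, and $e_f$ is no larger when $x=0$.

Theorem 4.3, applied to the function $x$, shows that $E\cap U$ is not contained in $\{x=0\}$. So almost surely, *every* such projection of $E\cap U$ has Korányi dimension
$$\min\{2\beta,\ (\beta+3)/2,\ 3\}.$$
This is the universal upper bound of [BDFMT].

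### 4.4. Proof of the main result

The upper bounds rest on a deterministic lemma, proved in Section 4.5.

**Lemma 4.4.** *Let $f:U\to N$ be smooth, $K\subset U$ compact, $\theta>0$ and $e\ge0$. Put $A=\{x\in K:e_f(x,\theta)\le e\}$. For $p\in K$ and small $r$, the set $f(A\cap B(p,r))$ is covered by $O(r^{-e})$ balls of radius $O(r^\theta)$.*

The lower bound for the dimension comes from the following estimate.

**Lemma 4.5.** *Almost surely, for every smooth $f$, every $p$ in its domain and every $t<D_f(p)$, there is a neighbourhood $V$ of $p$ such that $\mu(V\cap f^{-1}B(y,\delta))\lesssim\delta^t$ for $y$ near $f(p)$ and small $\delta$.*

*Proof.* Fix an open coordinate cube $V$ from a countable basis, positive integers $k,b_1,\dots,b_k,A$, and rationals $0<t<t'$. Let $b=\max b_j$, and fix $m>nb/(t'-t)$. For $F\in C^m(\overline V,\mathbb R^k)$, put
$$V_F(\delta)=\{x\in V:|F_j(x)|<\delta^{b_j}\text{ for all }j\}.$$
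Let $\mathcal G$ consist of those $F$ of norm at most $A$ for which
$$\mathcal H(V_F(\delta)\cap B(x,r))\le A\delta^{t'}r^\gamma\qquad(x\in M,\ 0<r,\delta<1).\tag{4.3}$$
Summing over dyadic annuli gives
$$G(V_F(\delta))\lesssim\sum_{i\ge0}\min\{\delta^{t'},2^{-i\beta}\}\lesssim\delta^{t'}\log(2/\delta).$$
By (2.4),
$$\mathbb P(\mu(V_F(\delta))>\delta^t)\le2\exp\big(-c\delta^{t-t'}/\log(2/\delta)\big).$$
By (3.2), $\mathcal G$ has a $(\delta/2)^b$-dense subset with at most $\exp(C\delta^{-nb/m})$ elements. If $F'$ is the net point nearest to $F$, then $V_F(\delta/2)\subset V_{F'}(\delta)$. The Borel–Cantelli lemma along dyadic $\delta$ shows that almost surely $\mu(V_F(\delta))\lesssim\delta^t$ for all $F\in\mathcal G$. We may assume this for all the countably many choices of parameters.

Now let $f$ and $p$ be given, with rationals $0<t<t'<D_f(p)$. Let $\Psi_y$ be the exponential coordinates of $N$, and put $F^y=\Psi_y^{-1}\circ f$. For $y$ near $f(p)$ and small $V$, these maps have uniformly bounded derivatives. By (4.1),
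$$V\cap f^{-1}B(y,c\delta)\subset V_{F^y}(\delta).$$
For each pair $(I,J)$ active at $p$, apply Lemma 4.2(a) to $(F^y_j)_{j\in J}$. It bounds the left side of (4.3) by $Cr^{Q-a(I)}\delta^{b(J)}$, and this bound is trivial for the empty pair. Writing $\delta=r^\theta$ and choosing the best pair, we get the bound
$$Cr^{\gamma+\beta+e_f(p,\theta)}\le Cr^\gamma\delta^{D_f(p)}.$$
So all the $F^y$ belong to one class $\mathcal G$. ∎

*Proof of Theorem 4.3.* Work on the event where Propositions 2.2 and 3.1 and Lemma 4.5 hold. Require also Proposition 3.3 for a countable basis of cubes and all integer parameters.

*Upper bounds.* Lemma 4.4 and $\mathrm H^\beta(E)=0$ give
$$\mathrm H^{(\beta+e)/\theta}\big(f(E\cap\{e_f(\cdot,\theta)\le e\})\big)=0.\tag{4.4}$$
Divide $U$ into finitely many $\sigma$-compact sets on each of which the function $e_f(p,\cdot)$ is the same. By (4.4), the image of the part of $E$ in such a set has dimension at most the value of $D_f$ there. This proves both upper bounds in statement 1.

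Next give $N$ a Riemannian metric. If $w_f(p)\ge\beta$, then $e_f(p,\beta)\le(k-1)\beta$. So (4.4) shows that $f(E\cap\{w_f\ge\beta\})$ is Lebesgue null. This proves the negative assertions in statements 2 and 3.

*Lower bounds for the dimension.* Every neighbourhood of a point of $E$ has positive $\mu$-measure. Lemma 4.5 and the mass distribution principle give $\dim_{\rm H}f(E\cap U)\ge D_f(p)$ for each $p\in E\cap U$. If $f_*\mu(A)>0$, the same argument gives $\dim_{\rm H}A\ge D_f(p)$ for every $p\in U$ in the support of $\mu|_{f^{-1}A}$. Such points have positive $\mu$-measure, which completes statement 1.

*Interior and absolute continuity.* Suppose $w_f(p)<\beta$. Then $df_p$ is onto, $k<n$, and $\kappa=Q-w_f(p)>\gamma$. Use a chart on $N$, and complete $f$ to a coordinate system $(f,v)$ near $p$. Let $0\le\phi\le1$ be smooth, with small support and equal to one near $p$.

By (4.2), the slices $\sigma_y$ of $\phi\mathcal H$ all belong to one class $\mathcal S$ of Proposition 3.3. The density of $f_*(\phi W_j^\pm\mathcal H)$ is the continuous function $y\mapsto\sigma_y(W_j^\pm)$. These functions converge uniformly, so $f_*(\phi\mu^\pm)$ have continuous densities. By (3.1), $f_*(\phi\mu)$ has bounded density.

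If also $p\in E=\operatorname{spt}\mu^-$, the density of $f_*(\phi\mu^-)$ is positive on a non-empty open set. This set lies in the compact set $f(E\cap\operatorname{spt}\phi)$. ∎

### 4.5. Technical lemma

We need a form of Yomdin's estimate. Let $P:\mathbb R^m\to\mathbb R^k$ be polynomial. Let $\Sigma\subset[-1,1]^m$ be the set where all $k\times k$ minors of $DP$ have modulus at most $\lambda$. Then
$$|P(\Sigma)|\le C(m,k,\deg P)\,\lambda.\tag{4.5}$$
To see this, select the lexicographically least point of each non-empty fibre $\Sigma\cap P^{-1}(y)$. By the Tarski–Seidenberg theorem, the selected set is semialgebraic of bounded complexity. Since $P$ is injective on it, its dimension is at most $k$. Such a subset of the cube has bounded $\mathrm H^k$-measure [YC, Chapter 5]. The area formula gives (4.5).

*Proof of Lemma 4.4.* We may assume that $K$ and $f(K)$ lie in charts carrying adapted frames. Put $\delta=r^\theta$ and $Q'=\sum b_j$. Using the dilations of $N$ in the second variable, define
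$$F(u,v)=\Psi_{f(\Phi_p(\Delta_ru))}(\Delta_\delta v),\qquad(u,v)\in[-1,1]^{n+k}.$$
Let $\Sigma_0$ be the set of $(u,v)$ with $\Phi_p(\Delta_ru)\in A$. By (4.1), $F(\Sigma_0)$ contains $B(f(x),c\delta)$ for every $x\in A\cap B(p,cr)$.

Apply Lemma 4.1 in both manifolds. In the frame $\delta^{b_j}Y_j$, the matrix of $DF$ has the block form $(B_1\widetilde MB_2\ \ B_3)$. Here the $B_i$ are bounded, and $\widetilde M$ is the matrix of $df$ in the rescaled frames. On $\Sigma_0$, every minor of $\widetilde M$ is $O(r^{-e})$. By the Cauchy–Binet formula and Laplace expansion, the $k\times k$ minors of $DF$ in the chart are $O(\lambda)$ on $\Sigma_0$, where $\lambda=\delta^{Q'}r^{-e}$.

The map $F$ is a function of $(\Delta_ru,\Delta_\delta v)$ with uniformly bounded derivatives, and these arguments are $O(r^{\min\{1,\theta\}})$. Taylor's theorem gives a polynomial $P_0$, of degree independent of $p$ and $r$, with $\|F-P_0\|_{C^1}\le\delta^{Q'}$. Put
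$$P(u,v,w)=P_0(u,v)+\delta^{Q'}w,\qquad w\in[-1,1]^k.$$
Then $F(\Sigma_0)\subset P(\Sigma_0\times[-1,1]^k)$. Since $DF$ is bounded and $\delta^{Q'}\le\lambda$, the $k\times k$ minors of $DP$ are $O(\lambda)$ on this product. By (4.5), $|F(\Sigma_0)|\lesssim\delta^{Q'}r^{-e}$.

Balls of radius $c\delta$ in $N$ have measure $\asymp\delta^{Q'}$. A $3c\delta$-separated subset of $f(A\cap B(p,cr))$ therefore has $O(r^{-e})$ points. Replace $r$ by $r/c$ to finish. ∎

## 5. Maps of low regularity

### 5.1. Statement of the results

We write $f\in C^1_H(U,\mathbb R^k)$ if, locally, $f$ is a uniform limit of smooth maps $f_i$ for which $df_i|_H$ converges uniformly. The latter limit is denoted by $d_Hf$. This class contains all $C^1$ maps, and equals $C^1$ when $H=TM$. Lipschitz constants and Hölder continuity refer to $d$.

Let $\ell$ be linear in a chart, with $\ell|_{H_p}=d_Hf_p$. Integration along horizontal curves shows that
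$$\operatorname{Lip}\big((f-\ell)|_{B(p,r)}\big)\to0\quad\text{as }r\to0.\tag{5.1}$$
The rate is $O(r^\alpha)$ if $d_Hf$ is $\alpha$-Hölder.

**Theorem 5.1.** *Almost surely, the following holds for every open $U$ meeting $E$ and every $f\in C^1_H(U,\mathbb R^k)$ with $d_Hf$ onto everywhere.*

1. $\dim_{\rm H}f(E\cap U)=\dim f_*\mu=\min\{k,\beta\}$.
2. *The set $f(E\cap U)$ has non-empty interior if $\beta>k$, and is Lebesgue null otherwise.*
3. *If $\beta>k$ and $d_Hf$ is locally Hölder continuous, then $f_*\mu$ is absolutely continuous.*

**Theorem 5.2.** *Let $K\subset M$ be compact. Almost surely, for every smooth $f_0:M\to\mathbb R^k$ and every $\varepsilon>0$, the following hold.*

1. *There is $g\in C^1_H$ with $\operatorname{Lip}g\le\varepsilon$ such that $(f_0+g)_*(\mu|_K)$ is singular.*
2. *There is $g$ with $\operatorname{Lip}g\le\varepsilon$ such that $(f_0+g)_*(\mu|_K)$ is carried by a set of dimension less than $k$.*

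Together these give Theorem B.

### 5.2. Dimension and interior

**Proposition 5.3.** *Let $\ell$ be a smooth $\mathbb R^k$-valued map near $p$, with $d\ell_p|_H$ onto, and let $\eta>0$. There are a neighbourhood $V$ of $p$ and $\varepsilon>0$ with the following property. Almost surely, for every open $U\subset V$ and every $f:U\to\mathbb R^k$ with $\operatorname{Lip}(f-\ell)\le\varepsilon$:*

*(a) $\mu(f^{-1}B(y,r))\lesssim r^{\min\{k,\beta\}-3\eta}$ for all $y$ and $r\le1$;*

*(b) if $\beta>k$ and $U$ meets $E$, then $f(E\cap U)$ has non-empty interior.*

*Proof.* Take $V$ relatively compact in the neighbourhood given by Lemma 4.2. We use the scales $R=\lambda^j$ and $\delta=\lambda^{j+1}$, for $j\geq j_0$. The small number $\lambda$ is chosen separately in the two parts, and constants do not depend on it.

Let $S\subset V$ be a $\delta$-separated subset of $B(x,2R)\cap\ell^{-1}B(y,C\delta)$. By Lemma 4.2(a), it has $O((\rho/\delta)^{Q-k})$ points in any ball of radius $\rho\geq\delta$. For counting measure on $S$, the quantity $G$ of Lemma 2.1 therefore satisfies
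$$\lambda^\gamma G\lesssim\sum_{0\le i\le\log_2(4/\lambda)}2^{i(\beta-k)}.\tag{5.2}$$

*Part (a).* Let $\mathcal N_j$ be a maximal $\lambda^j$-separated subset of $V$. For $x\in\mathcal N_j$, let $Y(x)$ be a $\delta$-dense subset of $B(\ell(x),R\operatorname{Lip}\ell)$ with $O(\lambda^{-k})$ points. Put
$$S(x,y)=\{x'\in\mathcal N_{j+1}\cap B(x,2R):|\ell(x')-y|\le(5+\operatorname{Lip}\ell)\delta\}.$$
Define $Z_{m,m}=1$ and, for $j<m$,
$$Z_{j,m}(x)=\max_{y\in Y(x)}\sum_{x'\in S(x,y)}\mathbf 1_{\{x'\text{ is }(\delta,R)\text{-exposed}\}}\,Z_{j+1,m}(x').$$

Suppose $\varepsilon\le\lambda$, and let $F=E\cap f^{-1}B(y_0,\lambda^m)$. We claim that $F\cap B(x,\lambda^j)$ is covered by $Z_{j,m}(x)$ balls of radius $\lambda^m$. For $j<m$, the values of $\ell$ on this set differ by at most $2\lambda^m+2\varepsilon R\le4\delta$. So the set is covered by balls $B(x',\delta)$ centred at exposed points of a single $S(x,y)$. The claim follows by downward induction on $j$.

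The indicators in the recursion are independent of the variables $Z_{j+1,m}$. Condition on the indicators and apply Minkowski's inequality, then Lemma 2.1 and (5.2). Bounding the maximum over $y$ by an $\ell^q$ norm gives
$$\max_x\|Z_{j,m}(x)\|_q\le C_q\,\lambda^{-k/q}\log(1/\lambda)\,\lambda^{-(\beta-k)^+}\max_{x'}\|Z_{j+1,m}(x')\|_q.$$
Choose $q>k/\eta$, and then $\lambda$ so small that the factor is at most $\lambda^{-(\beta-k)^+-\eta}$. By Markov's inequality and the Borel–Cantelli lemma, almost surely
$$\sum_{x\in\mathcal N_{j_0}}Z_{j_0,m}(x)\lesssim\lambda^{-m((\beta-k)^++2\eta)}.$$
Multiplying by the bound (2.5) proves (a).

*Part (b).* For each pair $(x,j)$ with $B(x,R)\subset V$, fix two finite sets:

- a maximal $4A\delta$-separated subset $S$ of $B(x,R/2)\cap\ell^{-1}B(\ell(x),\delta)$;
- a $\lambda\delta/2$-dense subset $Y$ of $B(\ell(x),\delta)$ with $O(\lambda^{-k})$ points.

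By Lemma 4.2(b), the constant $A\ge2$ can be chosen so that, for $x'\in S$ and $y\in Y$, there is a point $x'_y\in B(x',(A-1)\delta)$ with $\ell(x'_y)=y$. Fix these points. For small $\lambda$,
$$B(x'_y,\delta)\subset B(x',A\delta)\subset B(x,R).$$
Lemma 4.2 also gives $\#S\asymp\lambda^{k-Q}$.

Call $x'\in S$ *available* if $B(x',A\delta)$ is $(\delta,R)$-clear. The number of available points has mean $\gtrsim\lambda^{k-\beta}$. By Lemma 2.1 and (5.2), its second moment is $\lesssim\lambda^{2(k-\beta)}$. By the Paley–Zygmund inequality, it is at least $c\lambda^{k-\beta}$ with probability at least $2p_0$, where $p_0>0$ does not depend on $\lambda$.

Declare every pair $(x,j)$ *good of order $0$*. Call it *good of order $m+1$* if, for each $y\in Y$, there is an available $x'$ such that $(x'_y,j+1)$ is good of order $m$. These events decrease with $m$, and depend only on balls of radius at most $R$ centred in $B(x,2R)$.

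For fixed $y$, the points $x'_y$ are more than $4\delta$ apart. Their goodness events are thus independent of one another and of availability. If all pairs are good of order $m$ with probability at least $p_0$, then all are good of order $m+1$ with probability at least
$$2p_0\Big(1-C\lambda^{-k}(1-p_0)^{c\lambda^{k-\beta}}\Big)\ge p_0,$$
provided $\lambda$ is small. So each pair is *good*, meaning good of every order, with probability at least $p_0$. Since $S$ is finite, a good pair has, for each $y\in Y$, an available $x'$ with $(x'_y,j+1)$ good.

Apply Lemma 2.3 to a countable basis of closed balls in $V$. Almost surely, every open $U\subset V$ meeting $E$ contains a $(\lambda^j,1)$-clear ball $B(x_j,\lambda^j)$ with $(x_j,j)$ good.

Suppose $\varepsilon\le\lambda^2/2$, and let $y^*\in B(f(x_j),\lambda^{j+1})$. We construct good pairs $(x_i,i)$, $i\ge j$, with $|f(x_i)-y^*|\le\lambda^{i+1}$. Given $x_i$, choose $y\in Y$ within $\lambda^{i+2}/2$ of $\ell(x_i)+y^*-f(x_i)$. Let $x_{i+1}=x'_y$, where $x'$ is available and $(x'_y,i+1)$ is good. Then
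$$|f(x_{i+1})-y^*|\le\lambda^{i+2}/2+\varepsilon\,d(x_i,x_{i+1})\le\lambda^{i+2}.$$
The balls $B(x_i,\lambda^i)$ are nested, and their common point avoids the removed balls at every scale. It belongs to $E\cap U$ and is mapped to $y^*$. ∎

*Proof of Theorem 5.1, statements 1 and 2.* The upper bounds follow from Proposition 2.2, since $f$ is locally Lipschitz.

Fix a chart and a rational $\eta>0$. For each pair $(p,\ell)$ with $\ell$ linear and $\ell|_{H_p}$ onto, take $V$ and $\varepsilon$ from Proposition 5.3. The open sets
$$V\times\{\ell':\operatorname{Lip}((\ell'-\ell)|_V)<\varepsilon/2\}$$
cover the space of such pairs, so countably many of them do. By (5.1), near any point of its domain $f$ satisfies the hypothesis of Proposition 5.3 for one of these countably many choices. Since $E=\operatorname{spt}\mu$, both lower bounds follow. ∎

### 5.3. Absolute continuity

We freeze the differential on small balls and sum a Littlewood–Paley series, a method used for stochastic equations in [DR].

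*Proof of Theorem 5.1, statement 3.* For $x\in U$, let $\ell_x$ be the linear map in a chart that equals $d_Hf_x$ on $H_x$ and vanishes on the remaining frame vectors. We localize using the following data, chosen from a countable collection:

- a smooth cutoff $0\le\phi\le1$;
- a bounded set $\mathcal L$ of linear maps for which Lemma 4.2 holds uniformly near $\operatorname{spt}\phi$, with the same horizontal indices $I$;
- a rational $\eta>0$.

Near any point of $U$, we can choose them so that $\ell_x\in\mathcal L$ on $\operatorname{spt}\phi$ and $(1-2\eta)(1+\alpha)\ge1+\eta$, where $\alpha$ is the local Hölder exponent.

Let $\delta=2^{-m}$, $R=\delta^{1-2\eta}$ and $j=\lfloor(1-\eta)m\rfloor$, with $m$ large. Write $\phi$ as a sum of $O(R^{-Q})$ non-negative functions $\phi_B$. Each is $O(1/R)$-Lipschitz and supported in a ball $B$ of radius $R$ centred in $\operatorname{spt}\phi$. Let $\mathcal L_\delta\subset\mathcal L$ be $\delta^2$-dense, with $O(\delta^{-2nk})$ elements. On each $B$, the map $f$ is within $O(\delta^{1+\eta})$ of a constant plus an element of $\mathcal L_\delta$.

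Let $\psi$ be a smooth probability density on the unit ball of $\mathbb R^k$. Put $\psi_\delta=\delta^{-k}\psi(\cdot/\delta)$ and $\zeta_\delta=\psi_\delta-\psi_{2\delta}$. In total variation norm,
$$\|f_*(\phi\mu)*\zeta_\delta\|\le C\delta^\eta\mu(\phi)+\sum_B\max_{\ell\in\mathcal L_\delta}\|\ell_*(\phi_B\mu)*\zeta_\delta\|.\tag{5.3}$$
The last sum does not depend on $f$. It suffices to bound its expectation by a positive power of $\delta$. Then (5.3) is almost surely summable in $m$ for all $f$, so $f_*(\phi\mu)*\psi_{2^{-m}}$ converges in $L^1$. We use the decomposition
$$\mu=W_j\mathcal H+\sum_{i\ge j}(W_{i+1}-W_i)\mathcal H.$$

*The first term.* Let $u=\phi_BW_j$. Translation by a vector $h\in\mathbb R^k$ lifts through $\ell$ to the flow of a horizontal vector field of $C^1$ norm $O(|h|)$. For $|h|\le2\delta$, this flow moves points by $O(\delta)$ and has Jacobian $1+O(\delta)$. Since $\int\zeta_\delta=0$,
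$$\max_\ell\|\ell_*(u\mathcal H)*\zeta_\delta\|\lesssim\int\big(\delta u(x)+\operatorname{osc}_{B(x,C\delta)}u\big)\,d\mathcal H(x).$$
On $B(x,C\delta)$, the function $\mathbf 1_{E_j}$ lies between the indicators of the events that $d(x,z)\ge r\pm C\delta$ for all balls with $r>2^{-j}$. By (2.2), the probabilities of these events have ratio $1+O(2^j\delta)$. Hence $\mathbb E\operatorname{osc}_{B(x,C\delta)}W_j\lesssim2^j\delta$. The expected contribution of the first term is thus
$$\lesssim R^Q(2^j\delta+\delta/R)\lesssim R^Q\delta^\eta.$$

*The increments.* Let $\sigma_y$ be the slices of $\phi_B\mathcal H$ under $\ell$. They vanish for $y$ outside a ball of radius $O(R)$, and satisfy (4.2) with exponent $Q-k$. Put
$$J_{i,\ell}=\|\ell_*(\phi_B(W_{i+1}-W_i)\mathcal H)\|=\int|\sigma_y(W_{i+1})-\sigma_y(W_i)|\,dy.$$
Lemma 3.2, Minkowski's inequality and the Cauchy–Schwarz inequality give
$$\mathbb E[J_{i,\ell}^q\mid\mathcal F_i]^{1/q}\le C_q\,2^{-i(\beta-k)/2}\Big(R^k\int\phi_BW_i\,d\mathcal H\Big)^{1/2}.$$
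The last integral has mean $O(R^Q)$. It vanishes unless the centre of $B$ is $(R,1)$-exposed, so its square root has mean $O(R^{(Q+\gamma)/2})$. Therefore
$$\mathbb E\max_{\ell\in\mathcal L_\delta}J_{i,\ell}\le C_q\,\delta^{-2nk/q}(2^iR)^{-(\beta-k)/2}R^Q.$$
Sum over $i\ge j$ and over $B$, and recall that $2^jR\asymp\delta^{-\eta}$. The expectation of the sum in (5.3) is
$$\lesssim\delta^\eta+\delta^{\eta(\beta-k)/2-2nk/q}.$$
Take $q$ large. ∎

### 5.4. Counterexamples

*Proof of Theorem 5.2.* It suffices to perturb the first coordinate, so let $k=1$. We use small parameters $\varepsilon_j\le\varepsilon_1$ and $R_j$, with $R_{j+1}\le\varepsilon_j^2R_j/4$. Put $\rho_j=\varepsilon_jR_j$. Only countably many choices of these sequences are needed.

*Isolated clusters.* Call $x\in E\cap K$ *$j$-isolated* if $E\cap B(x,4R_j)\subset B(x,t_j)$, where $t_j=\varepsilon_j^2R_j$. Let $\nu_m(x)$ be the number of such $j\le m$.

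For fixed $x$, let $A_j(x)$ be the event that the annulus $\{t_j\le d(x,\cdot)\le4R_j\}$ is covered by removed balls with radii in $(t_j/4,t_j/2]$ and centres outside $B(x,t_j/2)$. It occurs if each point of a maximal $t_j/8$-separated subset of the annulus is within $t_j/20$ of the centre of a ball with such a radius. Hence $\mathbb P(A_j(x))\ge c(\varepsilon_j)>0$, uniformly in $x$ and $R_j$.

The events $A_j(x)$ are independent of one another and of $\{x\in E_i\}$. Fatou's lemma gives $\mathbb E[\mu\mid\mathcal F_i]\le W_i\mathcal H$. Put $s_m=\sum_{j\le m}c(\varepsilon_j)$, and take $i$ so large that $A_1(x),\dots,A_m(x)$ are $\mathcal F_i$-measurable. Chernoff's bound gives
$$\mathbb E\,\mu\{x\in K:\nu_m(x)<s_m/2\}\le\mathcal H(K)e^{-s_m/8}.$$
Our choices will have $s_m\gtrsim m^{4/5}$. So almost surely, for $\mu$-almost every $x\in K$, we have $\nu_m(x)\ge s_m/2$ for all large $m$. Fix such a realization.

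*The perturbation.* For each $j$, choose a maximal $3R_j$-separated family of $j$-isolated points $z$. The set $C_j=E\cap\bigcup_zB(z,t_j)$ contains all $j$-isolated points. By (4.1) and Lemma 4.1, there are smooth functions $0\le\varphi_z\le1$ supported in $B(z,R_j)$, equal to one on $B(z,cR_j)$, and with $|d_H\varphi_z|\lesssim1/R_j$.

Let $\xi_j$ be independent and uniform on $[0,1]$. Define $f_j=f_{j-1}+g_j$, where $g_j=\sum_z\tau_z\varphi_z$ and $\tau_z\in[0,\rho_j)$ is chosen so that
$$f_j(z)/\rho_j+\xi_j\in\mathbb Z.$$
Then $|d_Hg_j|\lesssim\varepsilon_j$. For small $\varepsilon_1$, the differential $d_Hg_j$ is non-zero only at points whose distance from $E$ lies in $(R_{j+1},R_j]$. These regions are disjoint. So $g=\sum g_j$ has Lipschitz constant $O(\varepsilon_1)$, and it belongs to $C^1_H$ if $\varepsilon_j\to0$. Put $f=f_0+g$, so that $|f-f_j|\le2\rho_{j+1}$.

Let
$$S_m(y)=\sum_{j\le m}\cos2\pi(y/\rho_j+\xi_j).$$
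If $x\in C_j$ and $\varepsilon_1$ is small in terms of $f_0$, then $|f_j(x)-f_j(z)|\le\rho_j/6$ for the corresponding $z$. The $j$-th cosine at $f_j(x)$ is then at least $1/2$. If $x\in E\setminus C_j$, then $f_j(x)=f_{j-1}(x)$, and this cosine is a martingale difference in $\xi$. By Azuma's inequality and Fubini's theorem, for almost every $\xi$, for $\mu$-almost every $x\in K$ and large $m$,
$$S_m(f(x))\ge s_m/4-m^{2/3}-C\sum_{j\le m}\rho_{j+1}/\rho_j.\tag{5.4}$$

*Statement 1.* Let $\varepsilon_j\to0$ so slowly that $c(\varepsilon_j)\gtrsim j^{-1/5}$, and require $\rho_{j+1}\le j^{-2}\rho_j$. Then (5.4) gives $S_m(f(x))\gtrsim m^{4/5}$ for large $m$. By Hoeffding's inequality, for almost every $\xi$ we have $S_m(y)=O(m^{2/3})$ for Lebesgue-almost every $y$. Thus $f_*(\mu|_K)$ is singular.

*Statement 2.* Take $\varepsilon_j=\varepsilon_1$ and $R_j=\lambda^j$, with $\lambda$ small compared with $c(\varepsilon_1)$. Then (5.4) gives $S_m(f(x))\ge c'm$ for large $m$.

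For fixed $y$, the probability that $S_m(y)\ge c'm/2$ is at most $e^{-c''m}$. Also, $S_m$ varies by $O(1)$ on intervals of length $\rho_m$. So for almost every $\xi$, any bounded part of $\{S_m\ge c'm\}$ is covered, for large $m$, by $\rho_m^{-1}e^{-c''m/2}$ such intervals. Since $\rho_m\asymp\lambda^m$, the measure $f_*(\mu|_K)$ is carried by a set of dimension less than one. ∎
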